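# Single-point statistics of focusing NLS soliton gases: an exact formula and Gaussian condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral theory of soliton gas for the focusing nonlinear Schrödinger equation gives the mean intensity and the kurtosis of the wave field. We determine the entire single-point distribution. For any finite-gap solution with random phases, the characteristic function of the field is an explicit Fredholm determinant. We prove that the formula survives the thermodynamic limit, where it is expressed through the nonlinear dispersion relations of the gas. It follows that every soliton condensate whose support is attached to the real axis is exactly Gaussian, including the condensate associated with spontaneous modulation instability. We also find the decay rate of the rogue wave probability in bound state gases, and show that a recently proposed distribution, linear in the density of states, is not exact.

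## I. Introduction

Random nonlinear waves in optical fibers and on deep water are described at leading order by the focusing nonlinear Schrödinger (fNLS) equation

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=0. \tag{1}$$

Their statistics are the subject of integrable turbulence [1]. When the field is dominated by solitons it can be modelled as a soliton gas (SG) [2], defined as a thermodynamic limit of finite-gap solutions with uniformly distributed phases [3,4]. A basic problem is to obtain the probability density function (PDF) of the field from the spectral data of the gas.

The best known example is spontaneous modulation instability (MI). Simulations show that its late stage has Gaussian single-point statistics [5], and that these are reproduced by a bound state soliton condensate [6]. Suret et al. [7] reported a formula for the kurtosis of a homogeneous SG, derived in [8], which gives the Gaussian value 2 for this condensate. They listed the PDF as an open question. The value 2 was also found for circular condensates [8,9].

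Recently Congy and El [10] proposed a PDF for a class of bound state gases. They assume that it is linear in the density of states (DOS), and fix the kernel by taking the numerically observed Gaussian law of the condensate as an input. For the defocusing equation, the intensity distribution has been obtained from the quantum Bose gas [11].

The goal of this article is to derive the distribution for the focusing equation, with no ansatz and no restriction to bound states. We use several known ideas. Averages over Liouville tori reduce to determinants of periods in separated variables [12]. The link between Baker functions and Fredholm determinants, and its genus zero case, belong to the theory of tau functions [13]. The limit of averaged densities and fluxes in the exponential spectral scaling was studied in [14], and the limiting integral equations in [15]. Our treatment of narrow bands follows the homogenization of perforated domains [16].

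Section II gives the exact formula at finite genus, and Section III its thermodynamic limit. Section IV applies it to condensates, to rogue waves and to the proposal of [10]. Section V states what remains open.

## II. Finite-gap solutions with random phases

### A. General framework

Write $\lambda=\xi+i\eta$ and $h_k=\operatorname{Im}\lambda^k$. Fix distinct points $E_1,\dots,E_n\in\mathbb C^+$ with $|E_j|<r$, and consider the spectral curve

$$y^2=R(\lambda)=\prod_{j=1}^n(\lambda-E_j)(\lambda-\bar E_j).$$

We use the following standard description [17]. Let $X_R$ be the set of triples of real polynomials $\mathbf S=(F,P,Q)$, with $F$ monic of degree $n$ and $\deg P,\deg Q<n$, such that

$$F^2+P^2+Q^2=R .$$

The field $\psi$ is the coefficient of $\lambda^{n-1}$ in $P+iQ$. The set $X_R$ is an $n$-torus. The coefficients of $z^0,\dots,z^{n-1}$ in

$$\dot{\mathbf S}(\lambda)=\frac{\mathbf S(z)\times\mathbf S(\lambda)}{\lambda-z} \tag{2}$$

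are independent commuting vector fields on it, and they generate the fNLS hierarchy.

Averaging over uniform phases, denoted $\langle\cdot\rangle$, is integration against the invariant probability measure on $X_R$. One of the flows rotates the phase of $\psi$. The law of $\psi$ is therefore determined by

$$\chi(s)=\langle e^{-is\operatorname{Re}\psi}\rangle=\langle J_0(s|\psi|)\rangle .$$

For $k\ge1$, let $\Omega_k\,d\lambda$ be the differential of the second kind with real periods and principal parts $\pm d(\lambda^k)$ at the two points at infinity. By uniqueness, $y\Omega_k$ is a real polynomial. On the sheet $y\sim\lambda^n$ we define the real matrix $m$ by

$$\Omega_k=k\lambda^{k-1}-2\sum_{l\ge1}m_{kl}\lambda^{-l-1}. \tag{3}$$

The function $u_k=\operatorname{Im}\int_{E_1}^\lambda\Omega_k\,d\lambda$ is single-valued and harmonic on the curve. It changes sign under the exchange of sheets and under complex conjugation, so it vanishes at the branch points and on the real axis. Hence $|u_k|$ is a continuous subharmonic function of $\lambda\in\mathbb C$. For $|\lambda|\ge r$,

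$$u_k=h_k+\sum_{l\ge1}\frac2l\,m_{kl}\operatorname{Im}\lambda^{-l}, \tag{4}$$

and Green's identity gives $m_{kl}=m_{lk}$.

We need bounds that do not depend on $n$. Let $M=\max_{|\lambda|\le3r}|u_k|$, which is attained on $|\lambda|=3r$. The difference $u_k-h_k$ is harmonic for $|\lambda|\ge r$ and vanishes at infinity. The harmonic Schwarz lemma then gives $M\le(3r)^k+\frac12(M+r^k)$. Taking Fourier coefficients of (4) on $|\lambda|=r$, we obtain

$$M\le3(3r)^k,\qquad |m_{kl}|\le4(3r)^{k+l}. \tag{5}$$

### B. A Fredholm determinant

For a symmetric matrix satisfying (5), define

$$\mathcal T_m(s)=\det\big(1+2\mathsf C(s)m\big),\qquad \mathsf C_{jl}(s)=\frac{(-1)^l s^{j+l}}{(j+l)\,j!\,l!},\quad j,l\ge1. \tag{6}$$

After conjugation by $\operatorname{diag}((6r)^j)$, the entries of $\mathsf Cm$ are bounded by the summable array $4e^{3r|s|}(6r|s|)^j2^{-k}/j!$. So $\mathcal T_m$ is entire. Under (5), entrywise convergence of $m$ implies locally uniform convergence of $\mathcal T_m$.

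Let $\mathcal W_m$ be the space of series $\sum_k v_k\Omega_k$, with $\Omega_k$ given by (3) and $v_k$ decaying faster than any exponential. A function holomorphic for large $|\lambda|$ belongs to $\mathcal W_m$ exactly when its Laurent coefficients satisfy the linear relations implied by (3).

**Lemma.** *Suppose that for all small $s$ the space $\mathcal W_m$ contains a function $w=e^{s\lambda}(1+w_1(s)/\lambda+\dots)$. Then $\mathcal T_m'/\mathcal T_m=-w_1$.*

To prove this, put $\pi_sg=e^{s\lambda}(e^{-s\lambda}g)_+$, where $+$ keeps the non-negative powers of $\lambda$. This map fixes entire functions, and $\pi_sw=e^{s\lambda}$. Differentiating in $s$ shows that

$$\pi_s\lambda^{-l-1}=-\int_0^se^{t\lambda}\frac{(-t)^l}{l!}\,dt=-\sum_j\mathsf C_{jl}\,j\lambda^{j-1}.$$

Applying $\pi_s$ to $w=\sum v_k\Omega_k$ therefore gives $(1+2\mathsf Cm)v=\mathbf a$, where $\mathbf a_j=s^{j-1}/j!$. Also $\mathsf C'=\mathbf a\mathbf b^{T}$ with $\mathbf b_l=(-s)^l/l!$. Jacobi's formula yields $\mathcal T_m'/\mathcal T_m=2\mathbf b^Tmv$. The coefficient of $\lambda^{-1}$ in $e^{-s\lambda}w$ is $-2\mathbf b^Tmv$, which proves the Lemma.

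### C. The exact distribution

**Result 1.** *For every finite-gap spectrum and all $s\in\mathbb C$,*

$$\langle J_0(s|\psi|)\rangle=\det\big(1+2\mathsf C(s)m\big). \tag{7}$$

*Reduction to small amplitudes.* The admissible polynomials $R$ form a connected open set, and the map $\mathbf S\mapsto R$ is proper. It is also a submersion. Indeed, $F,P,Q$ have no common zero because the zeros of $R$ are simple. So $F$ is coprime to some real combination of $P$ and $Q$, and Bézout's identity makes the differential surjective.

The invariant volume is dual to the polynomial frame (2). Each moment of $\psi$ is therefore real-analytic in $R$. Each $m_{kl}$ is real-analytic too, since it solves a nonsingular linear system with periods as coefficients. A Taylor coefficient of $\mathcal T_m$ is a polynomial in finitely many $m_{kl}$. It thus suffices to prove (7) on an open set of spectra.

We take the $\xi_j=\operatorname{Re}E_j$ distinct and the $\operatorname{Im}E_j$ small. As $\operatorname{Im}E_j\to0$, the torus shrinks to the point $(\prod(\lambda-\xi_j),0,0)$. The polynomial $W=F+iP$ then has exactly one zero $\mu_j$ in each of $n$ disjoint discs centred at the $\xi_j$. The part of the curve above the $j$th disc is an annulus $\mathcal A_j$. Let $a_j$ be the boundary circle of this disc on the sheet $y\sim\lambda^n$.

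*Separation of variables.* Since $R=W(F-iP)+Q^2$, the point $(\mu_j,y_j)$ with $y_j=Q(\mu_j)$ lies in $\mathcal A_j$. Comparing coefficients gives the trace formula

$$\sum_j\mu_j=\xi_*-i\operatorname{Re}\psi,\qquad \xi_*=\sum_j\xi_j. \tag{8}$$

Equation (2) implies $\dot W(\lambda)=i[Q(z)W(\lambda)-Q(\lambda)W(z)]/(\lambda-z)$, and so

$$\dot\mu_j=-iy_j\,\frac{W(z)}{(z-\mu_j)W'(\mu_j)}.$$

By Lagrange interpolation, the form $\omega_k=\sum_j\mu_j^k\,d\mu_j/y_j$ takes the constant value $-iz^k$ on the flow (2), for $0\le k<n$. This extends by continuity to points where some $y_j=0$. Hence

$$\omega=\omega_0\wedge\dots\wedge\omega_{n-1}=\det(\mu_j^k)\bigwedge_j\frac{d\mu_j}{y_j}$$

is a nonzero multiple of the invariant volume.

The form $e^{s\sum\mu_j}\omega$ is holomorphic of top degree on $\prod\mathcal A_j$, and is therefore closed. The image of $X_R$ in this product is homologous to an integer multiple of $a_1\times\dots\times a_n$. The integer is nonzero because $\int_{X_R}\omega\ne0$. With (8) we obtain $D(0)\neq0$ and

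$$\chi(s)=e^{-s\xi_*}\frac{D(s)}{D(0)},\qquad D(s)=\det\Big[\oint_{a_j}\frac{\mu^ke^{s\mu}}{y}\,d\mu\Big]_{1\le j\le n,\ 0\le k<n}. \tag{9}$$

*Identification with the determinant.* For small $s$ there is a unique polynomial $\lambda^n+b\lambda^{n-1}+\dots$ for which

$$w=e^{s\lambda}\,\frac{\lambda^n+b\lambda^{n-1}+\dots}{y}$$

has zero $a_j$-periods. The columns of $D$ are successive $s$-derivatives of the first column, so Cramer's rule gives $b=-D'/D$. Thus $w_1=b+\xi_*=-\chi'/\chi$.

It remains to check that $w\in\mathcal W_m$. The $a_j$-periods of $\Omega_k$ are real by normalization and imaginary by Schwarz symmetry, so they vanish. Choose $v_k$ so that $\tilde w=\sum v_k\Omega_k$ has the same non-negative Laurent part as $w$. The series for $y\tilde w$ converges uniformly on large circles, and hence to an entire function.

So $y(w-\tilde w)$ is entire and $O(\lambda^{n-1})$, that is, a polynomial of degree less than $n$. All $a_j$-periods of $w-\tilde w$ vanish and $D(0)\ne0$, so $w=\tilde w$. The Lemma and $\chi(0)=\mathcal T_m(0)=1$ now give (7).

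### D. Moments

Expanding (7) by the Cauchy–Binet formula gives every moment:

$$\langle|\psi|^{2p}\rangle=(-4)^p(p!)^2\sum_{J,L}2^{|J|}\det\mathsf C_{JL}(1)\,\det m_{JL}. \tag{10}$$

Here $J$ and $L$ are sets of positive integers of equal size whose elements add up, in total, to $2p$. In particular,

$$\langle|\psi|^2\rangle=4m_{11},\qquad \langle|\psi|^4\rangle=8m_{22}-\tfrac{32}3m_{13},$$

$$\langle|\psi|^6\rangle=\tfrac{64}5m_{15}-32m_{24}+\tfrac{64}3m_{33}+32(m_{11}m_{22}-m_{12}^2). \tag{11}$$

As a check, the unit plane wave $y^2=\lambda^2+1$ has $m_{11}=\frac14$, $m_{12}=0$, $m_{22}=-\frac18$, $m_{33}=-m_{13}=\frac3{16}$, $m_{24}=\frac18$ and $m_{15}=\frac5{32}$. All three moments equal 1, as they should.

## III. Thermodynamic limit

### A. Spectral scaling

Following [4], we consider $N\to\infty$ narrow bands with endpoints $\lambda_j\pm\delta_j$ in $\mathbb C^+$. Further branch points are allowed. All branch points stay in a fixed compact subset of $|\lambda|<r$. Constants $c,C>0$ do not depend on $N$. We assume the following.

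1. The empirical measure of the centres $\lambda_j$ converges weakly to a measure $\phi$, and the centres approach its support $\Gamma$ uniformly. For some $\alpha>0$, any disc of radius $\varrho$ contains at most $1+CN\varrho^\alpha$ centres.

2. With $d=cN^{-1/\alpha}$, we have $|\delta_j|\le d/4$. The discs $|\lambda-\lambda_j|<2d$ are disjoint, lie in $\mathbb C^+$, and contain no branch points other than $\lambda_j\pm\delta_j$.

3. There is a continuous function $\tau\ge0$ with $\max_j|N^{-1}\ln|\delta_j|+\tau(\lambda_j)|\to0$. Its zero set $Z$ in $\Gamma$ consists of finitely many points and smooth arcs. On these arcs $\phi$ has an almost everywhere positive density.

4. Any further branch points approach, uniformly, the connected component of $Z\cup\mathbb R$ that contains $\mathbb R$.

This covers regular gases ($\tau>0$) on curves or planar regions, condensates ($\tau\equiv0$), and mixtures of the two.

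When $\phi$ has density $\varphi$, the spectral scaling function is $\sigma=\tau/\varphi$. The nonlinear dispersion relations (NDRs) of the hierarchy are

$$(G+\sigma)f_k=h_k\ \text{ on }\Gamma,\qquad Gf(\lambda)=\int_\Gamma\ln\left|\frac{\lambda-\bar\mu}{\lambda-\mu}\right|f(\mu), \tag{12}$$

where integrals are taken with respect to arc length or area. The DOS is $f=f_1$, and the spectral flux density is $-2f_2$.

We define the solution of (12) through its potential $u_k=h_k-Gf_k$. This is required to be locally bounded, continuous except at isolated points of $Z$, and to satisfy

$$\Delta u_k=2\pi u_k\,\frac{\phi}{\tau}\ \text{ in }\mathbb C^+\setminus Z,\qquad u_k=0\ \text{ on }\mathbb R\text{ and the arcs of }Z,\qquad u_k-h_k\to0\ \text{ at }\infty. \tag{13}$$

The solution is unique. The positive part of a difference of two solutions is bounded and subharmonic, and it vanishes on the boundary except at finitely many points. Existence is proved in Section III B.

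To recover (12) from (13), note that the maximum principle gives $u_1\ge0$ and $|u_k|\le Cu_1$ for $|\lambda|\le2r$. The functions $Cu_1\pm u_k$ are then subharmonic, also across $Z$. So $f_k=\Delta u_k/2\pi$ is a measure with $|f_k|\le Cf_1$. The Riesz representation gives $u_k=h_k-Gf_k$, and (13) becomes (12). Expanding the kernel at infinity shows that (4) holds with

$$m_{kl}=\int_\Gamma h_l\,f_k. \tag{14}$$

**Result 2.** *Under assumptions 1–4, $\psi$ converges in distribution, together with all its moments. The limiting law is given by (7) and (10), with $m$ defined by (12) and (14).*

Since $f_k=(G+\sigma)^{-1}h_k$, this can be written as

$$\boxed{\ \langle J_0(s|\psi|)\rangle=\det\big(1-(G+\sigma)^{-1}K_s\big),\qquad K_s(\lambda,\mu)=-2\int_0^s\operatorname{Im}e^{t\lambda}\,\operatorname{Im}e^{-t\mu}\,\frac{dt}t\ } \tag{15}$$

for real $s$. The PDF of $I=|\psi|^2$ is the Hankel transform $\frac12\int_0^\infty J_0(s\sqrt I)\chi(s)\,s\,ds$, understood as a distribution if necessary. The terms of order $s^2$ and $s^4$ in (15) reproduce the kurtosis formula of [7] in the form published in [8].

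### B. Proof of convergence

Fix $k$ and let $u^N$ be the function $u_k$ of the $N$th curve. By (5), $|u^N|\le M$ for $|\lambda|\le3r$. We show that every subsequence has a further subsequence converging to a solution of (13).

*Away from $Z$.* Cut the plane along the bands. By assumption 4, for large $N$ the function $u^N$ has a single-valued branch off the cuts on any compact subset of $\mathbb C^+\setminus Z$. Let $V$ be a disc with closure in this set. The bands near $V$ have $|\delta_j|\le e^{-cN}$.

Near such a band put $\lambda=\lambda_j+\frac12\delta_j(z+1/z)$ and $T_j=d/|\delta_j|$. Then $u^N$ is harmonic for $1/T_j\le|z|\le T_j$ and odd under $z\mapsto1/z$. Its circular means are therefore $q_j\ln|z|$, where

$$|q_j|\le M/\ln T_j\le C/N .$$

On the annulus $2|\delta_j|\le|\lambda-\lambda_j|\le d$, the function $u^N-q_j\ln|\lambda-\lambda_j|$ is uniformly bounded and has zero flux. The principal part of its Laurent expansion is thus $O(|\delta_j|/d)$ for $|\lambda-\lambda_j|\ge d/4$. Subtract the logarithms and principal parts of all bands near $V$. Outside the discs $|\lambda-\lambda_j|<d/4$ we obtain

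$$u^N=\sum_jq_j\ln|\lambda-\lambda_j|+H_N+O(e^{-cN}), \tag{16}$$

with $H_N$ harmonic throughout $V$.

By assumption 1, truncating the logarithms at distance $\epsilon$ changes the sum by at most

$$C\int_{d/4}^\epsilon\big(N^{-1}+\varrho^\alpha\big)\frac{d\varrho}\varrho=O(\epsilon^\alpha)+o(1).$$

The sum is therefore uniformly bounded, and so is $H_N$ by the maximum principle. Along a subsequence, $H_N$ converges locally uniformly and the charges $q_j$ placed at $\lambda_j$ converge weakly to a measure $\nu$ with $|\nu|\le C\phi$. Hence $u^N\to u$ locally uniformly outside the small discs, where $u$ is continuous and $\Delta u=2\pi\nu$.

The ellipse $|z|=T_j$ lies outside the small discs. Averaging over it gives $q_j\ln T_j=u(\lambda_j)+o(1)$. Since $\ln T_j=N(\tau(\lambda_j)+o(1))$, we find $\nu=u\phi/\tau$. A diagonal argument gives the differential equation in (13) on all of $\mathbb C^+\setminus Z$.

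*On $Z$.* Put $U_N=|u^N|$, and let $\bar U_N(e,\varrho)$ be its mean over the circle of radius $\varrho$ about $e$. By Jensen's formula and (5), the Riesz measure $\mu_N$ of $U_N$ has uniformly bounded mass in $|\lambda|<2r$.

Fix a small $\epsilon$ and consider the bands with $\tau(\lambda_j)<\epsilon$. For large $N$ they have $|\delta_j|\ge e^{-2\epsilon N}$. Within distance $|\delta_j|$ of the endpoint $e_j=\lambda_j+\delta_j$, the function $u^N$ is harmonic in $\sqrt{\lambda-e_j}$ and vanishes at $e_j$. The Schwarz lemma gives $\bar U_N(e_j,\varrho_0)\le CN^{-1/2}$ for $\varrho_0=e^{-2\epsilon N}/N$. Jensen's formula reads

$$\bar U_N(e_j,\epsilon)=\bar U_N(e_j,\varrho_0)+\int_{\varrho_0}^\epsilon\mu_N\big(|\lambda-e_j|<\varrho\big)\frac{d\varrho}\varrho .$$

The points $e_j$ obey the counting bound of assumption 1. Summing over these bands, we get

$$\frac1N\sum_j\bar U_N(e_j,\epsilon)\le CN^{-1/2}+C\int_{\varrho_0}^\epsilon\big(N^{-1}+\varrho^\alpha\big)\frac{d\varrho}\varrho\le C(\epsilon+\epsilon^\alpha)+o(1).$$

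The mean of $U_N$ over discs of radius $\epsilon$ lies between $U_N$ and $\bar U_N(\cdot,\epsilon)$, and is Lipschitz uniformly in $N$. Weak convergence to $\phi$ then gives $\limsup_N\int_ZU_N\,d\phi\le C(\epsilon+\epsilon^\alpha)$. Thus $\int_ZU_N\,d\phi\to0$.

Now bound the subharmonic function $U_N$ by its integral against harmonic measure, in the half-disc of radius $2r$ with the arcs of $Z$ removed. The real axis contributes nothing. On the arcs, harmonic measure is absolutely continuous with respect to length (the F. and M. Riesz theorem), and hence with respect to $\phi$. Their contribution therefore tends to zero, locally uniformly.

So $|u|$ is at most $M$ times the harmonic measure of the outer semicircle. This tends to zero at $\mathbb R$ and at the arcs, which is the boundary condition in (13).

*Conclusion.* For $|\lambda|\ge r$, the functions $u^N-h_k$ are uniformly bounded, harmonic and zero at infinity. The limit therefore solves (13), and the coefficients in (4) converge. By uniqueness, the whole sequence converges.

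Result 1 and the bound (5) now give $\chi_N\to\mathcal T_m$ locally uniformly in $\mathbb C$. Lévy's continuity theorem gives convergence in distribution, and convergence of the Taylor coefficients gives convergence of the moments. This proves Result 2.

## IV. Applications

### A. Soliton condensates and spontaneous modulation instability

Let $\tau\equiv0$, and suppose that $\Gamma\cup\mathbb R$ is connected. The unbounded component of $\mathbb C^+\setminus\Gamma$ is then simply connected. Let

$$p(\lambda)=\lambda+a/\lambda+O(\lambda^{-2})$$

map it conformally onto $\mathbb C^+$. The number $a$ is the half-plane capacity of $\Gamma$.

**Result 3.** *In such a condensate $\psi$ is a circular complex Gaussian variable. The PDF of the intensity is*

$$\mathcal P(I)=\frac1{2a}\,e^{-I/2a}. \tag{17}$$

Indeed, let $\Phi_k$ be the real polynomial with $\Phi_k(p(\lambda))=\lambda^k+O(1/\lambda)$. Then $\operatorname{Im}\Phi_k(p)$, extended by zero to any bounded components, solves (13). So $\Omega_k=\partial_\lambda\Phi_k(p)$, and $\mathcal W_m$ contains $p'p^j$ for all $j\ge0$. The relations defining $\mathcal W_m$ are preserved under locally uniform limits, so it also contains

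$$w=p'e^{sp}=e^{s\lambda}(1+as/\lambda+\dots).$$

The Lemma gives $\chi(s)=e^{-as^2/2}$, which is equivalent to (17).

For $\Gamma=[0,iq]$ we have $p=\sqrt{\lambda^2+q^2}$ and $2a=q^2$. This is the condensate with the Weyl DOS $f=\eta/(\pi\sqrt{q^2-\eta^2})$. Its moments are $\langle|\psi|^{2j}\rangle=j!\,q^{2j}$ for all $j$, so the law observed in [6] and assumed in [10] is exact. The circular condensate of unit radius has $p=\lambda+1/\lambda$ and is Gaussian with mean intensity 2. The relation of the mean intensity to potential theory was already studied in [18].

Result 3 also applies to the spectrum of the perturbed plane wave itself. On a ring of length $L$, the plane wave of amplitude $q$ has a simple point $iq$ and unstable double points $i\sqrt{q^2-(\pi j/L)^2}$, which a perturbation splits [19].

Consider finite-gap spectra in a fixed disc whose branch points lie within $o(L^{-2})$ of the unperturbed ones. Let every unstable point be split by at least $e^{-o(L)}$, in any direction. Treat the point near $iq$, the unstable pair nearest the origin, and any points near $\mathbb R$ as further branch points. Assumptions 1–4 then hold with $\alpha=\frac12$ and $\tau\equiv0$. As $L\to\infty$, the phase-averaged intensity has the exponential PDF with mean $q^2$, as observed in [5].

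### B. Rogue wave probability in bound state gases

Let $\Gamma=[0,iq]$, with $\varphi>0$ almost everywhere. The functions $h_k$ vanish on $\Gamma$ for even $k$, and equal $\pm\eta^k$ for odd $k$. So $m$ defines a quadratic form on odd entire functions $h(\eta)$. Completing the square in (12), and using the positivity of $G$, gives

$$m[h]=\sup_v\Big\{2\int hv-\int v\,Gv-\int\sigma v^2\Big\}. \tag{18}$$

Write $m_0$ for the form of the condensate, so that $0\le m\le m_0$. The operator $G$ maps $T_k(\eta/q)/\sqrt{q^2-\eta^2}$ to $\pi T_k(\eta/q)/k$, where $T_k$ is an odd Chebyshev polynomial. Therefore

$$m_0\Big[\sum c_kT_k(\eta/q)\Big]=\frac14\sum kc_k^2. \tag{19}$$

**Result 4.** *If $\sigma$ is bounded on $[0,iq]$, then*

$$\lim_{I\to\infty}\frac1I\ln\operatorname{Prob}\big(|\psi|^2>I\big)=-\frac1{q^2}. \tag{20}$$

The decay rate depends only on the upper edge of the spectrum, however dilute the gas is.

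For the proof, evaluate (7) at $is$ with $s>0$. Using $\det(1+AB)=\det(1+BA)$, we find

$$\ln\langle e^{s\operatorname{Re}\psi}\rangle=\ell(\Pi),\qquad \ell(\Pi):=\ln\det(1+\Pi).$$

Here $\Pi\ge0$ is the operator on $L^2(0,s)$ with quadratic form

$$g\mapsto m\Big[\int_0^sg(t)\sqrt{2/t}\,\sinh(t\eta)\,dt\Big].$$

Let $\Pi_0$ be the same operator for $m_0$. Then $\ell(\Pi)\le\ell(\Pi_0)=q^2s^2/4$ by Result 3.

For the lower bound, taking $v$ to be a small multiple of $h$ in (18) gives $m[h]\ge c\|h\|_{L^2}^2$. On polynomials of degree at most $J$, (19) and Nikolskii's inequality give

$$m_0[h]\le J\|h\|_\infty^2\le CJ^3m[h].$$

Split $\sinh(t\eta)$ into its Taylor polynomial of degree $J=\lceil10qs\rceil$ and a remainder. The polynomial parts define operators $\Pi^J$ and $\Pi_0^J$ of rank at most $J$. Since $m_0[\eta^k]\le kq^{2k}$, the remainders define operators whose traces tend to zero as $s\to\infty$.

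We now use $m[h+h']\le2m[h]+2m[h']$, the monotonicity of $\ell$, and the inequalities

$$\ell(A+B)\le\ell(A)+\operatorname{tr}B,\qquad \ell(\beta A)\le\ell(A)+\operatorname{rank}(A)\ln\beta\quad(\beta\ge1).$$

They give

$$\ell(\Pi_0)\le\ell(2\Pi_0^J)+o(1)\le\ell(\tfrac12\Pi^J)+O(J\ln J)\le\ell(\Pi)+O(s\ln s).$$

Thus $\ln\langle e^{s\operatorname{Re}\psi}\rangle\sim q^2s^2/4$. The Gärtner–Ellis theorem [20] yields $\ln\operatorname{Prob}(\operatorname{Re}\psi>x)\sim-x^2/q^2$. By phase invariance,

$$\operatorname{Prob}(\operatorname{Re}\psi>x)\le\operatorname{Prob}(|\psi|>x)\le C_\epsilon\operatorname{Prob}\big(\operatorname{Re}\psi>(1-\epsilon)x\big),$$

and (20) follows.

Unless $\sigma=0$ almost everywhere, (18) gives $\langle|\psi|^2\rangle<q^2$. The tail (20) is then heavier than that of a Gaussian field with the same mean intensity. The condensate is therefore the only Gaussian gas in this class.

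### C. Dependence on the density of states

For a bound state gas, (11) reads

$$\langle|\psi|^6\rangle=\tfrac{64}5\int\eta^5f+\tfrac{64}3\,m[\eta^3]. \tag{21}$$

The last term involves $(G+\sigma)^{-1}$ and depends nonlinearly on $f$. The formula of [10], stated for bound state gases with $\int2f/\eta=1$, gives $\frac{192}5\int\eta^5f$ instead.

We compare the two on the test case of [10], namely $f=\eta/2$ on $[0,1]$. For this gas the linear formula gives $96/35$.

**Result 5.** *For the gas with $f=\eta/2$ on $[0,1]$,*

$$\frac{93}{35}\le\langle|\psi|^6\rangle<\frac{96}{35}. \tag{22}$$

In this gas $\sigma=u/f$, where

$$u=\eta-Gf=\tfrac12\big[\eta-(1-\eta^2)\operatorname{artanh}\eta\big]=\sum_{k\ge1}\frac{\eta^{2k+1}}{4k^2-1}.$$

It is realized with $\varphi=2\eta$ and $\tau=4u$. Take $g=\frac38(3\eta^3-\eta)$, for which $\int\eta^3g=\frac3{35}$. Direct integration gives $Gg=\frac38[3\eta^3-(1+3\eta^2)u]$. Hence $\eta^3=Gg+Au$ and $g=(A+B)f$, with

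$$A=\tfrac38(1+3\eta^2)-\frac{\eta^3}{8u},\qquad B=\frac{\eta^3}{8u}\Big(1-9(1-\eta^2)\frac u{\eta^3}\Big).$$

The series for $u$ has positive decreasing coefficients. So $u/\eta^3$ increases and $(1-\eta^2)u/\eta^3$ decreases. It follows that $A$ is strictly increasing, and that $B$ changes sign once, from negative to positive. The symmetry of $G$ gives

$$\int Buf=\int(\eta g-\eta^3f)=0 .$$

Therefore $\int ABuf>0$.

Insert $\eta^3=Gg+Au$ into (18) and complete the two squares separately. This gives

$$m[\eta^3]\le\int g\,Gg+\int A^2uf=\frac3{35}-\int ABuf<\frac3{35}.$$

Choosing $v=g$ in (18) gives

$$m[\eta^3]\ge\frac3{35}-\int Bug=\frac3{35}-\frac9{2240}.$$

Since $\int\eta^5f=\frac1{14}$, formula (21) yields (22).

The linear formula is thus not exact for the homogeneous random-phase gas. Its error in this moment is at most about 3%, which is compatible with the numerical agreement reported in [10]. By Result 3, a mixture of exponentials such as theirs does describe a statistical mixture of condensates of different amplitudes. That is a different state with the same mean DOS.

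## V. Open questions

Our results concern the random-phase ensemble that defines the SG in [4,7]. When the frequencies of a finite-gap solution are rationally independent, ensemble averages are also time averages of that solution. We have not proved that a noisy plane wave, which in general has infinitely many gaps, relaxes to this ensemble. Nor have we proved that the $N$-soliton ensembles used in simulations [6] have the same local limit.

Unbounded spectral supports, such as those of partially coherent waves, require an estimate replacing (5). Finally, the trace formula (8) involves the field at one point only. The intensity autocorrelation and the Fourier spectrum remain to be determined.
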